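\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tth}{\tilde{\theta}}

\begin{document}
\title[Deformation of inversive distance circle packings]
{A short proof of convergence for the deformation of hyperbolic inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge and Jiang proved that the combinatorial Ricci flow of hyperbolic circle packings with
non-negative inversive distance extends to all time, and that the extension converges,
exponentially fast, exactly when a metric of zero curvature exists. We give a short proof
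that starts from the cosine law. The Jacobian of the angles of a triangle is congruent to a
negative multiple of a matrix whose off-diagonal entries are the numbers $\cosh r_i$, and whose
leading minors are easily seen to be positive. An argument in one variable then shows that the
extended curvature is a monotone map. Neither a potential function nor a description of the
space of admissible radii is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M$ be a closed surface and $\mathcal{T}=\{V,E,F\}$ a triangulation of it, with vertices
$V=\{1,\dots,N\}$, edges $E$ and faces $F$. Thurston \cite{T} built cone metrics on
$(M,\mathcal{T})$ from circles centered at the vertices and meeting at given non-obtuse angles.
Chow and Luo \cite{CL} deformed the radii by a combinatorial Ricci flow, and proved in hyperbolic
background geometry that it converges precisely when the cone singularities can be removed.

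In the inversive distance packings of Bowers and Stephenson \cite{BS}, adjacent circles may be
disjoint. Triangles can then collapse, and the flow can stop in finite time. For these packings
Guo \cite{Guo} proved local rigidity. Luo \cite{Luo} proved global rigidity by extending angles
to collapsed triangles, as Bobenko, Pinkall and Springborn \cite{BPS} had done for vertex
scaling. Ge and Jiang used that extension to continue the flow, in Euclidean background geometry
in \cite{GJ1} and in hyperbolic background geometry in \cite{GJ2}. This note reproves the main
results of \cite{GJ2}.

\subsection{Inversive distance circle packing metric}
Fix inversive distances $I\colon E\to[0,+\infty)$ for the rest of the paper. A vector of radii
$r\in\R^N_{>0}$ determines lengths $l_{ij}>0$ by
\begin{equation}\label{length}
\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j .
\end{equation}
A face is \emph{non-degenerate} if its lengths satisfy the strict triangle inequalities. Let
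$\Omega$ be the open set of those $r$ for which every face is non-degenerate. For $r\in\Omega$
each face $\{ijk\}$ is a hyperbolic triangle, with angle $\theta_i^{jk}$ at $i$. The curvature is
$K_i=2\pi-\sum_{\{ijk\}\in F}\theta_i^{jk}$, and the Chow--Luo flow is
\begin{equation}\label{flow}
r_i'=-K_i\sinh r_i .
\end{equation}

Following \cite{GJ1,GJ2}, let $\Lambda$ be the continuous function on $\R$ that equals $\arccos$
on $[-1,1]$ and is constant on either side of that interval. For any $r\in\R^N_{>0}$ put
\begin{equation}\label{extension}
\tth_i^{jk}=\Lambda\Big(\frac{\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}}{\sinh l_{ij}\sinh l_{ik}}\Big),
\qquad \tK_i=2\pi-\sum_{\{ijk\}\in F}\tth_i^{jk}.
\end{equation}
On a non-degenerate face $\tth=\theta$. On a degenerate face the three values of $\tth$ are
$\pi,0,0$, with $\pi$ opposite the longest edge. Thus $\tK$ is bounded and continuous, and
$\tK=K$ on $\Omega$.

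We work in the coordinates $u_i=\ln\tanh(r_i/2)$, for which $du_i=dr_i/\sinh r_i$. They range
over the convex set $U=\R^N_{<0}$, and we also regard $\Omega$ as a subset of $U$. Equation
\eqref{flow} becomes $u'=-K(u)$, and the \emph{extended flow} is
\begin{equation}\label{eflow}
u'=-\tK(u),\qquad u(0)\in U .
\end{equation}

\subsection{Main results}
We prove the three main theorems of \cite{GJ2}.

\begin{theorem}[Extension]\label{thm-extend}
For every initial value in $U$, the flow \eqref{eflow} has exactly one solution on $[0,+\infty)$.
If the initial value lies in $\Omega$, then \eqref{flow} has a unique maximal solution in
$\Omega$, and the solution of \eqref{eflow} extends it.
\end{theorem}

\begin{theorem}[Rigidity]\label{thm-rigid}
If $r^*\in\Omega$ and $r\in\R^N_{>0}$ satisfy $\tK(r)=K(r^*)$, then $r=r^*$.
\end{theorem}

\begin{theorem}[Convergence]\label{thm-main}
The following are equivalent.
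\begin{enumerate}
\item[(a)] There is a metric $r^*\in\Omega$ of zero curvature.
\item[(b)] Every solution of \eqref{eflow} converges to a point of $\Omega$.
\item[(c)] Some solution of \eqref{eflow} converges to a point of $\Omega$.
\end{enumerate}
When they hold, $r(t)\to r^*$ exponentially fast along every solution.
\end{theorem}

As in \cite{GJ2}, convergence means convergence to a point of $\Omega$. The uniqueness in
Theorem~\ref{thm-extend} was left open there and was later proved by Xu \cite{Xu3}.

The proof in \cite{GJ2} rests on a convex potential taken from \cite{Guo,Luo}. The simplest
earlier construction of this potential that we know is Xu's \cite{Xu1}; it is carried over to
more general discrete conformal structures in \cite{Xu2} and applied to the flow in \cite{Xu3}.
Xu first solves the triangle inequalities for the radii, to show that the admissible set of a
face is simply connected with analytic boundary. He then shows that the Jacobian of the angles is
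definite by following its eigenvalues over a connected six-dimensional space of radii and
weights. Finally he integrates the angles and applies Luo's extension theorem for locally convex
functions. To obtain convergence, \cite{GJ2} goes on to prove that the potential tends to
infinity, extracts a convergent sequence of times, and invokes Lyapunov's stability theorem.

Two observations replace these steps. First, the Jacobian has a factorization from which its
definiteness, originally due to Guo, can be read off at each point (Lemma~\ref{lem-jacobian}).
Second, along a line segment the relevant function takes at most three values on the degenerate
set, so the shape of that set is irrelevant (Lemma~\ref{lem-face}). Together they give one
inequality, \eqref{strong}, which yields both rigidity and a global exponential rate.

The remaining ideas are borrowed. Differentiating cosine laws is the method of
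\cite{CL,GL,Guo}. Angles at large circles were shown to be small in \cite{CL}, and this fact is
used to bound the radii in \cite{GX,GJ2}. Distance estimates for monotone vector fields are
classical \cite{Br}, and convexity was used to prove uniqueness of extended flows by Ge and Hua
\cite{GH} and by Xu \cite{Xu3}. None of these works is needed to check the proofs, which assume
only hyperbolic trigonometry, Sylvester's criterion, and the theorems of Peano and Picard.

Section~\ref{sec-basic} contains two lemmas on a single triangle. Section~\ref{sec-flow} proves
the theorems and their versions for prescribed curvature. Sections~\ref{sec-degenerate} and
\ref{sec-question}, which are not part of the proof, give an example and a question.

\section{Basic properties of the inner angles}\label{sec-basic}

In this section we consider one face $\{123\}$. For $\{i,j,k\}=\{1,2,3\}$ write
\[
l_k=l_{ij},\qquad c_k=\cosh l_k,\qquad s_k=\sinh l_k,\qquad C_i=\cosh r_i,\qquad S_i=\sinh r_i,
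\]
and drop the superscripts from the angles.

\begin{lemma}\label{lem-large}
For all radii, $\cos\tth_i\ge 1-(1+I_{jk})/S_i^2$. In particular $\tth_i\to0$ as
$r_i\to+\infty$, uniformly in $r_j$ and $r_k$.
\end{lemma}

\begin{proof}
By \eqref{length}, $s_k^2\ge C_i^2C_j^2-1\ge S_i^2C_j^2$, and likewise $s_j^2\ge S_i^2C_k^2$.
Also $c_i\le(1+I_{jk})C_jC_k$. So the argument of $\Lambda$ in \eqref{extension} satisfies
\[
\frac{c_jc_k-c_i}{s_js_k}\ge1-\frac{c_i}{s_js_k}\ge1-\frac{1+I_{jk}}{S_i^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-jacobian}
Wherever the face is non-degenerate, the matrix
$J=\partial(\theta_1,\theta_2,\theta_3)/\partial(u_1,u_2,u_3)$ is symmetric and negative definite.
\end{lemma}

\begin{proof}
Define $3\times3$ matrices $G$, $B$ and $P$ by
\[
G=\begin{pmatrix}1&c_3&c_2\\ c_3&1&c_1\\ c_2&c_1&1\end{pmatrix},\qquad
B_{mn}=\frac1{s_m}\frac{\partial l_m}{\partial u_n},\qquad P=BG,
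\]
and put $A=s_1s_2\sin\theta_3>0$. By the cosine law,
$\det G=s_1^2s_2^2-(c_1c_2-c_3)^2=A^2$.

\smallskip
\emph{Step 1: $J=-A\,G^{-1}PG^{-1}$.} Differentiating the second cosine law
$\cos\theta_k+\cos\theta_i\cos\theta_j=c_k\sin\theta_i\sin\theta_j$ gives
\[
\sin\theta_k\,d\theta_k+a_i\,d\theta_i+a_j\,d\theta_j=-s_k\sin\theta_i\sin\theta_j\,dl_k,
\]
where $a_i=\sin\theta_i\cos\theta_j+c_k\cos\theta_i\sin\theta_j$, and $a_j$ is obtained by
exchanging $i$ and $j$. The same law, used twice, gives
$a_i\sin\theta_i=\cos\theta_j+\cos\theta_i\cos\theta_k=c_j\sin\theta_i\sin\theta_k$.
So $a_i=c_j\sin\theta_k$, and likewise $a_j=c_i\sin\theta_k$. Divide by $\sin\theta_k$ and use the
sine law in the form $\sin\theta_m=As_m/(s_1s_2s_3)$. The result is
\[
d\theta_k+c_j\,d\theta_i+c_i\,d\theta_j=-A\,\frac{dl_k}{s_k}.
\]
This says that $GJ=-AB$. Since $B=PG^{-1}$, the formula follows. It remains to show that $P$ is
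symmetric and positive definite.

\smallskip
\emph{Step 2: $P$ is symmetric.} Differentiating \eqref{length} with
$\partial/\partial u_i=S_i\,\partial/\partial r_i$, we find $B_{kk}=0$ and
\begin{equation}\label{B}
s_k^2B_{ki}=S_i^2C_j+I_{ij}S_iC_iS_j=c_kC_i-C_j .
\end{equation}
The middle expression shows that $B_{ki}>0$. The last one gives
\[
P_{ki}=B_{ki}+c_kB_{kj}=\frac{(c_kC_i-C_j)+c_k(c_kC_j-C_i)}{s_k^2}=C_j=P_{ik}.
\]

\smallskip
\emph{Step 3: $P$ is positive definite.} Number the vertices so that $l_3$ is a longest edge.
Then $c_1c_3>c_2$ and $c_2c_3>c_1$, so
\begin{align*}
c_1P_{11}&=c_1c_3B_{12}+c_1c_2B_{13}>c_2(B_{12}+c_1B_{13})=c_2P_{12}>0,\\
c_2P_{22}&=c_2c_3B_{21}+c_1c_2B_{23}>c_1(B_{21}+c_2B_{23})=c_1P_{21}>0.
\end{align*}
Hence $P_{11}>0$ and, on multiplying the two lines, $P_{11}P_{22}>P_{12}P_{21}$. Finally,
\[
\det P=\det B\,\det G=(B_{12}B_{23}B_{31}+B_{13}B_{21}B_{32})\,A^2>0 .
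\]
Sylvester's criterion completes the proof.
\end{proof}

\begin{remark}
The diagonal entries of $GJ=-AB$ are a known identity of Glickenstein and Thomas \cite{GT}, and
the positivity of $\det B$ has a counterpart in \cite{Xu1}. What shortens the proof is the passage
from $J$ to the congruent matrix $-AP$.
\end{remark}

\section{The extended combinatorial Ricci flow}\label{sec-flow}

\subsection{Monotonicity of the generalized curvature}
For a face $f$ and $u,v\in U$, let $\tth_i^f$ be the extended angle of $f$ at its vertex $i$, and set
\[
m_f(u,v)=-\sum_{i\in f}\big(\tth_i^f(v)-\tth_i^f(u)\big)(v_i-u_i).
\]
With the standard inner product on $\R^N$, the definition of $\tK$ gives
\begin{equation}\label{sum}
\langle\tK(v)-\tK(u),v-u\rangle=\sum_{f\in F}m_f(u,v).
\end{equation}

\begin{lemma}\label{lem-face}
For every face $f$ and all $u,v\in U$, we have $m_f(u,v)\ge0$. Consequently
\begin{equation}\label{mono}
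\langle\tK(v)-\tK(u),v-u\rangle\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x=v-u$ and $x_f=(x_i)_{i\in f}$. The function
$\varphi(t)=\sum_{i\in f}x_i\,\tth_i^f(u+tx)$ is continuous on $[0,1]$, and
$m_f(u,v)=\varphi(0)-\varphi(1)$. If $f$ is degenerate at $u+tx$, then $\varphi(t)$ is one of the
three numbers $\pi x_i$, $i\in f$. Otherwise $\varphi$ is differentiable at $t$, with
\begin{equation}\label{phi}
\varphi'(t)=x_f^TJx_f .
\end{equation}

Suppose that $\varphi(0)<\varphi(1)$, so that $x_f\ne0$. Choose $y$ strictly between $\varphi(0)$
and $\varphi(1)$ and different from the three numbers $\pi x_i$. Let $t_0\in(0,1)$ be the last time
at which $\varphi=y$. Then $\varphi>y$ on $(t_0,1]$. But $f$ is non-degenerate at time $t_0$, so
$\varphi'(t_0)<0$ by Lemma~\ref{lem-jacobian}. This is a contradiction.
\end{proof}

The last-crossing argument is the one behind Zygmund's monotonicity criterion in real analysis;
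see \cite{Saks}.

Call $u^*\in U$ \emph{regular} if every vertex belongs to at least one face that is non-degenerate
at $u^*$. All points of $\Omega$ are regular.

\begin{proposition}\label{prop-strong}
If $u^*$ is regular, then there are $\lambda,\rho>0$ such that, for all $u\in U$,
\begin{equation}\label{strong}
\langle\tK(u)-\tK(u^*),u-u^*\rangle\ge\lambda\,|u-u^*|\,\min\{\rho,|u-u^*|\}.
\end{equation}
\end{proposition}

\begin{proof}
Take a closed ball in $U$, with center $u^*$ and radius $\rho>0$, on which the faces that are
non-degenerate at $u^*$ remain so. By Lemma~\ref{lem-jacobian} and compactness, there is
$\lambda>0$ such that their Jacobians have all eigenvalues at most $-\lambda$ on this ball. For $u$
in the ball, integrating \eqref{phi} gives $m_f(u^*,u)\ge\lambda\sum_{i\in f}(u_i-u_i^*)^2$ for each
of these faces. They cover $V$, and the other terms of \eqref{sum} are non-negative. So
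\eqref{strong} holds in the ball.

If $|u-u^*|>\rho$, let $v$ be the point of the segment from $u^*$ to $u$ with $|v-u^*|=\rho$. Both
$u-v$ and $v-u^*$ are positive multiples of $u-u^*$. By \eqref{mono} and the case just proved,
\[
\langle\tK(u)-\tK(u^*),u-u^*\rangle\ge\langle\tK(v)-\tK(u^*),u-u^*\rangle
\ge\lambda\rho\,|u-u^*|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
The left side of \eqref{strong} vanishes, so $u=u^*$.
\end{proof}

\subsection{The extended flow}
\begin{proof}[Proof of Theorem \ref{thm-extend}]
Since $\tK$ is continuous, Peano's theorem gives a solution of \eqref{eflow} on a maximal interval.
By Lemma~\ref{lem-large}, $\tK_i\to2\pi$ as $u_i\to0$, uniformly in the other coordinates. Choose
$\delta>0$ so small that, for every $i$, we have $u_i(0)<-\delta$ and $\tK_i>0$ wherever
$u_i\ge-\delta$. Then $u_i'<0$ whenever $u_i\geq-\delta$, so $u_i$ never exceeds $-\delta$. If $b$
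bounds all $|\tK_i|$, it follows that
\[
u_i(0)-bt\le u_i(t)\le-\delta .
\]
On bounded time intervals the solution thus stays in a compact subset of $U$, so it exists for all
$t\ge0$.

For any two solutions $u$ and $v$, \eqref{mono} gives $\frac{d}{dt}|u-v|^2\le0$. This proves
uniqueness on every time interval. On $\Omega$ the field $K$ is smooth, so Picard's theorem gives
the unique maximal solution of \eqref{flow}. That solution also solves \eqref{eflow}, and hence is
a restriction of the global one.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
The implication (a)$\Rightarrow$(b) and the exponential rate are contained in the next statement.

\begin{theorem}\label{thm-rate}
Let $u^*$ be regular with $\tK(u^*)=0$, and let $\lambda,\rho$ be as in \eqref{strong}. Then every
solution of \eqref{eflow} satisfies
\[
|u(t)-u^*|\le e^{-\lambda\rho t/R}\,|u(0)-u^*|,\qquad R=\max\{\rho,|u(0)-u^*|\}.
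\]
The radii $r(t)$ converge to $r^*$ at the same exponential rate.
\end{theorem}

\begin{proof}
Let $d(t)=|u(t)-u^*|$. By \eqref{strong},
\[
(d^2)'=-2\langle\tK(u)-\tK(u^*),u-u^*\rangle\le-2\lambda\,d\min\{\rho,d\}.
\]
In particular $d\le R$ for all time. Hence $\min\{\rho,d\}\ge\rho d/R$, and
$(d^2)'\le-2(\lambda\rho/R)\,d^2$, which gives the estimate. The trajectory together with its limit
is a compact subset of $U$, and $r$ is a Lipschitz function of $u$ there.
\end{proof}

Clearly (b) implies (c). If a solution converges to $u^*\in\Omega$, let $n\to\infty$ in
\[
u(n+1)-u(n)=-\int_n^{n+1}\tK(u(t))\,dt
\]
to get $K(u^*)=0$. So (c) implies (a), and Theorem~\ref{thm-main} is proved.\qed

\subsection{Prescribed curvature}
The same proofs give the prescribed curvature results of \cite{GJ2}. The hypothesis below holds for
every $\bar K\in K(\Omega)$.

\begin{theorem}
Let $\bar K\in\R^N$ with $\bar K_i<2\pi$ for all $i$. For every initial value in $U$, the flow
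$u'=\bar K-\tK(u)$ has a unique solution on $[0,+\infty)$. This solution converges to a point of
$\Omega$ if and only if $\bar K\in K(\Omega)$. In that case it converges exponentially fast to the
unique metric with curvature $\bar K$.
\end{theorem}

\begin{proof}
The map $\tK-\bar K$ is bounded and continuous, and its $i$-th component tends uniformly to
$2\pi-\bar K_i>0$ as $u_i\to0$. It satisfies \eqref{mono} and \eqref{strong}, since these involve
only differences. The two preceding subsections use no other property of $\tK$, so they apply with
$\tK-\bar K$ in its place.
\end{proof}

\section{A degenerate limit}\label{sec-degenerate}

In Theorem~\ref{thm-main}, convergence in $\Omega$ cannot be weakened to convergence in
$\R^N_{>0}$. Take a geodesic triangulation of a closed hyperbolic surface, a face $\{ijk\}$, and
the midpoint $m$ of the edge $\{jk\}$. Replace that face by $\{ijm\}$, $\{ikm\}$ and $\{jkm\}$,
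measuring all lengths on the surface. Only $\{jkm\}$ is degenerate, and the extended angles at each
vertex add up to $2\pi$.

Choose radii $r^\circ$ so small that $\cosh r^\circ_p\cosh r^\circ_q\le\cosh l_{pq}$ on every edge
$\{pq\}$, and define $I\ge0$ by \eqref{length}. Then $r^\circ$ is a regular zero of $\tK$ outside
$\Omega$. The set $\Omega$ is not empty, because a slight increase of $r^\circ_m$ makes every face
non-degenerate. By Theorem~\ref{thm-rate}, every solution of \eqref{eflow} converges to $r^\circ$.
By Theorem~\ref{thm-rigid}, however, $\Omega$ contains no metric of zero curvature.

\section{A question}\label{sec-question}

The results of \cite{Xu1,Xu3} also cover inversive distances $I>-1$ that satisfy
$I_{ij}+I_{ik}I_{jk}\ge0$ for every ordering of every face. This is beyond the range $I\ge0$ of
\cite{GJ2} and of the present note. The factorization $J=-A\,G^{-1}PG^{-1}$ and the identity
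$P_{ki}=C_j$ remain valid there, but the entries \eqref{B} of $B$ can be negative. Is there an
equally short check of the minors of $P$ in that range?

\end{document}
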